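\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Fl}{{\sf Flow}}
\newcommand{\Kr}{{\rm Kr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\wt}{{\tt wt}}

\begin{document}
\title{Flow trees and the value of the Kac polynomial at one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kac polynomial $A_d(q)$ of a quiver has nonnegative coefficients, and it is an old problem to say what $A_d(1)$ counts. We solve this problem for every quiver without loops and every dimension vector $d$ with at least one odd entry. In particular, $d$ may be any odd multiple of an indivisible vector. The objects counted are towers of flow trees, and they can be recognized in polynomial time. When all entries of $d$ are even, the same towers give a positive formula for $A_d(1)+\frac12A_{d/2}(1)+\frac14A_{d/4}(1)+\cdots$.
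\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a cancellation-free counting rule for the value of a Kac polynomial at $q=1$.

\subsection{Flow trees and towers}

Let $Q$ be a quiver without loops on the vertices $1,\ldots,n$. The {\bf Kac polynomial} $A_d(q)$ counts the isomorphism classes of absolutely indecomposable representations of $Q$ over $\mathbb F_q$ with dimension vector $d$. It does not depend on the orientation \cite{Kac}. Its coefficients are nonnegative, by \cite{CV} for indivisible $d$ and by \cite{HLRV} in general. V.~Kac \cite{Kac} proposed that they count cells, so that $A_d(1)$ would be the total number of cells. The proofs of positivity are cohomological and do not produce a set of this size.

A {\bf seed} is a totally ordered set $S$, together with a skew-symmetric integral form $\langle\,,\rangle$ on the free abelian group $\Z^S$ and a {\bf parity} $p:\Z^S\to\Z/2$ satisfying
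\[p(u+v)=p(u)+p(v)+\langle u,v\rangle.\]
The parity is determined by its values on $S$, which are arbitrary. We order $\N^S$ componentwise, write $|v|$ for the sum of the entries of $v$, and set
\[\theta_v=\langle\,\cdot\,,v\rangle.\]
Suppose each element of an ordered set $S'$ is given a {\bf class} in $\N^S\setminus\{0\}$. The classes define a linear map $\varphi:\Z^{S'}\to\Z^S$, and we make $S'$ a seed by pulling back the form and the parity. When $S'$ consists of objects defined below, we order it lexicographically by their encodings as strings.

Consider a seed $\{a,b\}$ with $\langle a,b\rangle=h>0$. The {\bf Kronecker number} $\Kr(ra+sb)$ is the unsigned numerical Donaldson--Thomas invariant of the quiver with vertices $a,b$, with $h$ parallel arrows between them, and with one loop at each vertex of parity $0$. It is a nonnegative integer, defined precisely by (\ref{eqn:kron}) below. For instance $\Kr(a+b)=h$, and $\Kr(a+sb)=\binom hs$ if $p(a)=p(b)=1$.

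Let $0\neq v\in\N^S$, and let $\theta:\Z^S\to\mathbb Q$ be linear with $\theta(v)=0$. We define the set $\Fl_S(v,\theta)$ of {\bf flow trees} of class $v$. If $|v|=1$, it has one element. If $|v|\geq2$, its elements are the following triples $(t,m,c)$.
\begin{itemize}
\item $t$ is a positive rational number.
\item $m$ is a multiset of flow trees taken from the sets $\Fl_S(u,\theta+t\theta_v)$, where $0<u<v$ and $(\theta+t\theta_v)(u)=0$. Their classes add up to $v$, and at least one of these classes $u$ has $\langle u,v\rangle\neq0$. The distinct members of $m$ form a seed $S'$ with $|S'|\geq2$, and we regard $m$ as an element of $\N^{S'}$.
\item If $|S'|=2$, then $c$ is an integer {\bf label} with $1\leq c\leq\Kr(m)$. If $|S'|\geq3$, then
\[c\in\Fl_{S'}(m,\ \eta-|m|^2\theta_m),\]
where $\eta$ is the first of the forms $u\mapsto m_bu_a-m_au_b$ ($a<b$ in $S'$) that is not proportional to $\theta_m$.
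\end{itemize}
Call $(v,\theta)$ {\bf degenerate} if $\theta+t\theta_v$ vanishes on the support of $v$ for some $t>0$. Then $|m|<|v|$ unless $(v,\theta)$ is degenerate, and $(m,\eta-|m|^2\theta_m)$ is never degenerate. So the recursion terminates. The sets are finite, since $t=-\theta(u)/\langle u,v\rangle$ for some $u<v$.

A {\bf periodic seed} is a seed $S=\{\sigma^ka:a\in\overline S,\ k\in\Z\}$, with $\overline S$ finite, on which the shift $\sigma$ acts freely and preserves the form and the parity. We require, for all $a,b\in S$, that $\langle a,\sigma^kb\rangle=0$ for all but finitely many $k$, and that
\begin{equation}\label{eqn:balanced}
\sum_{k\in\Z}\langle a,\sigma^kb\rangle=0.
\end{equation}
We call $k$ the {\bf level} of $\sigma^ka$ for $a\in\overline S$, and write $v\mapsto\overline v$ for the map $\Z^S\to\Z^{\overline S}$ that forgets levels. A nonzero $v\in\N^S$ is {\bf normalized} if the lowest level in its support is $0$.

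Let $S$ be periodic and $0\neq m\in\N^{\overline S}$. A {\bf tower} on $(S,m)$ is a sequence of the following moves that ends with (T3). Before each move, we discard the orbits outside the support of $m$.
\begin{enumerate}
\item[(T1)] Suppose $m$ has at least two nonzero entries, the first two being at $a<b$. Let $\theta(v)=m_b\overline v_a-m_a\overline v_b$. Choose a multiset $m'$ of flow trees from the sets $\Fl_S(v,\theta)$, with $v$ normalized and $\theta(v)=0$, such that the vectors $\overline v$ add up to $m$. The distinct members of $m'$ and their formal shifts form a periodic seed $S'$. Continue with $(S',m')$. This move has weight $1$.
\item[(T2)] Suppose $m=ka$ with $k\geq2$, and the form is nonzero. Replace $\sigma$ by $\sigma^2$, so that the orbit representatives become $a$ and $\sigma a$. Choose $r\geq s\geq0$ with $r+s=k$, and continue with the vector $(r,s)$. This move has weight $1$ if $r>s$ and weight $\frac12$ if $r=s$.
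\item[(T3)] Suppose $m=ka$, and either $k=1$, or the form is zero, $p(a)=0$ and $k$ is a power of $2$. Stop. This move has weight $1/k$.
\end{enumerate}
If no move applies, there are no towers. The move (T2) preserves (\ref{eqn:balanced}), because $\langle a,\sigma^ka\rangle$ is an odd function of $k$. The {\bf weight} $\wt(T)$ of a tower is the product of the weights of its moves.

Finally, let $n_{ij}$ be the number of edges of $Q$ between $i$ and $j$. The periodic seed $S_Q$ is $\{1,\ldots,n\}\times\Z$, with $\sigma(i,k)=(i,k+1)$, with $p(i,k)=1$, and with
\[\langle(i,k+1),(i,k)\rangle=1,\qquad
\langle(i,k),(j,k)\rangle=\langle(j,k),(i,k+1)\rangle=n_{ij}\quad(i<j).\]
All pairings not determined from these by skew-symmetry are zero. We put $A_e=0$ if $e$ is not an integer vector.

\begin{theorem}\label{thm:main}
For every $0\neq d\in\N^n$,
\begin{equation}\label{eqn:main}
B_d:=\sum_{j\geq0}2^{-j}A_{d/2^j}(1)=\sum_T\wt(T),
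\end{equation}
where $T$ runs over the finitely many towers on $(S_Q,d)$. If some entry of $d$ is odd, then every tower has weight $1$, and
\[A_d(1)=\#\{\text{towers on }(S_Q,d)\}.\]
\end{theorem}

\begin{corollary}\label{cor:sharpP}
With $Q$ and $d$ given in unary, the function $(Q,d)\mapsto A_d(1)$, restricted to those $d$ with an odd entry, is in $\#{\sf P}$.
\end{corollary}

When all entries of $d$ are even, the theorem gives $A_d(1)=B_d-\frac12B_{d/2}$. This involves a subtraction, so we do not obtain a counting rule in that case. Nor do we interpret the individual coefficients of $A_d(q)$.

\begin{example}
Let $Q$ have two vertices and $h\geq1$ edges, and let $d=(1,1)$. The first move is (T1), with $\theta(v)=\overline v_1-\overline v_2$. The only normalized class that occurs is the sum of the seed elements $(2,0)$ and $(1,1)$. Its flow trees have $t=1/h$ and a label $c\in\{1,\ldots,h\}$. So there are $h$ towers, in agreement with $A_d(q)=1+q+\cdots+q^{h-1}$.\qed
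\end{example}

\begin{example}[Doubling the period]
Let $S=\{a_k:k\in\Z\}$ be a single orbit with $p(a_k)=1$, in which only neighbors pair nontrivially and $\langle a_{k+1},a_k\rangle=h>0$. Take $m=3a_0$. The move (T2) leads to $(3,0)$ or $(2,1)$. The first has no towers, since the form vanishes on the even levels.

For $(2,1)$, the form $\theta$ is $1$ on even levels and $-2$ on odd levels. Up to even shifts, the classes with connected support are
\[2a_0+a_1,\qquad a_1+2a_2,\qquad a_0+a_1+a_2.\]
The first carries $\binom h2$ flow trees, and the others carry none. So there are $\binom h2$ towers. Similarly, $2a_0$ has $h$ towers, each of weight $\frac12$.

For $h=1$, this is the seed of the quiver with one vertex, and we recover $A_3(1)=0$ and $B_2=\frac12$.\qed
\end{example}

Earlier combinatorial descriptions of $A_d(1)$ concern special cases. If all entries of $d$ are $1$, it is the number of spanning trees of $Q$. G.~Helleloid--F.~Rodriguez-Villegas \cite{HR} relate its leading behavior in the edge multiplicities to graph enumeration, and F.~Rodriguez Villegas \cite{RV} evaluates it for quivers with one vertex. R.~Kinser \cite{Kin} compares it with the number of tree modules, from which it differs in general.

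H.~Franzen--T.~Weist \cite{FW} write $A_d(1)$ as a sum of the same quantities for a covering quiver. This removes loops, but it makes no further reduction when $Q$ is a tree. More recently, S.~Jindal--A.~Negu\c t \cite{JN} describe Kac polynomials through graded dimensions of spaces of polynomials. We know of no published cancellation-free counting rule that applies to all quivers.

\subsection{Products of dilogarithms}

For a seed $S$, let $\mathfrak g_S$ be the Lie algebra of formal sums $\sum_{0\neq v\in\N^S}c_vx^v$ with rational coefficients, where
\[[x^u,x^v]=\langle u,v\rangle x^{u+v}.\]
To work {\bf in degrees $\leq v$} is to discard every $x^u$ with $u\not\leq v$. This gives a finite dimensional nilpotent quotient in which $x^v$ is central. Since $\mathfrak g_S$ is the inverse limit of these quotients, we have a group $G_S=\exp\mathfrak g_S$.

For a linear form $\theta$, each $g\in G_S$ factors uniquely as
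\[g=g_+\,g^\theta\,g_-,\]
where the logarithms of the three factors are supported on $\theta>0$, $\theta=0$ and $\theta<0$ respectively. Let
\[L_0(z)=\sum_{k\geq1}\frac{z^k}{k^2},\qquad L_1(z)=\sum_{k\geq1}(-1)^{k-1}\frac{z^k}{k^2},\qquad E(v)=\exp L_{p(v)}(x^v).\]
Define the {\bf incoming multiplicities} $\Omega_g(v)\in\mathbb Q$ by
\begin{equation}\label{eqn:incoming}
\sum_v\big([x^v]\log g^{\theta_v}\big)x^v=\sum_v\Omega_g(v)L_{p(v)}(x^v).
\end{equation}
The difference $\Omega_g(v)-[x^v]\log g$ depends only on the coefficients of $\log g$ in degrees $<v$. Hence the numbers $\Omega_g(v)$ may be prescribed arbitrarily, and those with $v\leq w$ determine $g$ in degrees $\leq w$. This parametrization is due to M.~Kontsevich--Y.~Soibelman \cite{KS}; see also \cite[\S1.2]{GHKK}.

Let $H_S\in G_S$ be the element with incoming multiplicity $1$ on $S$ and $0$ elsewhere. If we set the variables outside a subset $S'$ to zero, then $H_S$ becomes $H_{S'}$.

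For the seed $\{a,b\}$ with $\langle a,b\rangle>0$, the Kronecker numbers are defined by
\begin{equation}\label{eqn:kron}
E(a)E(b)=\prod E(ra+sb)^{\Kr(ra+sb)},
\end{equation}
with the factors in order of increasing $r/s$.

They are nonnegative integers by a theorem of B.~Davison--T.~Mandel \cite[Theorem~1.8]{DM}. That theorem says that for a generic stability condition, the Donaldson--Thomas series of any quiver factors into quantum dilogarithms with multiplicities $f_v(t)\in\N[t^{\pm1}]$. Moreover $f_v$ is even or odd according as the Euler form $\chi(v,v)$ is odd or even. For our two-vertex quiver, $\chi(v,v)\equiv p(v)$, and the series is a product of two quantum dilogarithms, one for each vertex. The classical limit of the factorization is (\ref{eqn:kron}), with $\Kr(v)=f_v(1)$.

\begin{theorem}\label{thm:flow}
If $\theta(v)=0$, then $\Omega_{H_S^\theta}(v)=\#\Fl_S(v,\theta)$.
\end{theorem}

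The nonnegativity of the left hand side is known \cite{GHKK,DM}. Our proof combines the attractor flow of \cite{KS,AP,AB} with the change of lattice used in \cite{GHKK,DM}. We include it because we need actual sets, for nongeneric $\theta$ and divisible $v$.

Now let $S$ be periodic. Let $\mathfrak p_S\subset\mathfrak g_S$ consist of the $\sigma$-invariant sums that involve, for each $m$, only finitely many normalized $v$ with $\overline v=m$. Define the {\bf trace}
\[\Tr\sum_vc_vx^v=\sum_{v\text{ normalized}}c_vx^{\overline v},\]
a power series in commuting variables indexed by $\overline S$. For $g\in\exp\mathfrak p_S$, put $\Tr g=\Tr\log g$. We will see that $H_S\in\exp\mathfrak p_S$.

\begin{theorem}\label{thm:trace}
$\displaystyle\Tr H_{S_Q}=\sum_{d\neq0}A_d(1)L_0(x^d)$.
\end{theorem}

The seed $S_Q$ is B.~Keller's triangle product \cite{Kel} of $Q$ with an infinite path; see also \cite{HL}. It is a covering of the tripled quiver, whose Donaldson--Thomas invariants are Kac polynomials by work of S.~Mozgovoy \cite{Moz}. So Theorem~\ref{thm:trace} is a covering formula in the spirit of \cite{FW,ACFM}. We prove it directly from J.~Hua's formula.

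The moves (T1)--(T3) evaluate this trace. The move (T1) cannot simplify a multiple $ka$ of a single orbit, and such multiples arise when $d$ is divisible. The move (T2) overcomes this: after doubling the period, the $k$ copies of $a$ fall into two kinds, which a stability condition can separate.

\section{Proof of Theorem~\ref{thm:flow}}

\begin{claim}\label{claim:basic}
Let $g\in G_S$ and $0\neq v\in\N^S$.
\begin{enumerate}
\item Suppose $\epsilon>0$ and $\epsilon|\eta(u)|<|\theta(u)|$ whenever $u\leq v$ and $\theta(u)\neq0$. Then $g^{\theta+\epsilon\eta}=(g^\theta)^\eta$ in degrees $\leq v$.
\item $\Omega_{g^{\theta_v}}(v)=\Omega_g(v)$.
\item If $\log g$ is supported on $\theta_v=0$, and $\eta(v)=0$, then $\Omega_{g^\eta}(v)=\Omega_g(v)$.
\item Let $S'$ be a seed pulled back along $\varphi$, where $\varphi$ has finite fibers on $\N^{S'}$. Let $\varphi_*(x^m)=x^{\varphi(m)}$. Then for $h\in G_{S'}$,
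\[(\varphi_*h)^\theta=\varphi_*(h^{\theta\circ\varphi})\quad\text{and}\quad\Omega_{\varphi_*h}(v)=\sum_{\varphi(m)=v}\Omega_h(m).\]
\end{enumerate}
\end{claim}

\begin{proof}
(1) Factor $g^\theta$ according to $\eta$, and use uniqueness.

(2) $\Omega_g(v)$ is a fixed linear combination of the numbers $[x^w]\log g^{\theta_w}$ with $w=v/k$. Each such $\theta_w$ is a positive multiple of $\theta_v$, and $(g^{\theta_v})^{\theta_v}=g^{\theta_v}$.

(3) Let $w=v/k$. If $u+u'=w$ and $\theta_v(u)=0$, then $\langle u,u'\rangle=\langle u,w\rangle=0$. So $[x^w]\log$ is additive on the subgroup supported on $\theta_v=0$. It vanishes on the outer factors of the $\eta$-factorization, so $g$ and $g^\eta$ have the same coefficient. Both elements are unchanged by taking the middle factor for $\theta_w$.

(4) The map $\varphi_*$ is a Lie algebra homomorphism, so the first formula follows from uniqueness. If $\varphi(m)=v$, then $\theta_v\circ\varphi=\theta_m$. Hence $\varphi_*$ carries the left hand side of (\ref{eqn:incoming}) for $h$ to that for $\varphi_*h$. Since $\varphi$ preserves parity, the second formula follows.
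\end{proof}

We prove the theorem by induction on $|v|$. For given $|v|$, we treat nondegenerate pairs before degenerate ones. The case $|v|=1$ is immediate, so let $|v|\geq2$. Write $H=H_S$ and
\[w(t)=\Omega_{H^{\theta+t\theta_v}}(v)\qquad(t\geq0).\]
This depends only on the signs of $\theta+t\theta_v$ on the vectors $u\leq v$, so it is a step function. By parts (1) and (2) of Claim~\ref{claim:basic}, it is continuous from the right. For large $t$, parts (1), (3) and (2) give
\[w(t)=\Omega_{(H^{\theta_v})^\theta}(v)=\Omega_{H^{\theta_v}}(v)=\Omega_H(v)=0.\]
Therefore $w(0)=\sum_{t>0}(w(t-)-w(t))$, and it remains to prove:

\begin{claim}
$w(t-)-w(t)$ is the number of triples in $\Fl_S(v,\theta)$ with first entry $t$.
\end{claim}

\begin{proof}
Let $\theta'=\theta+t\theta_v$ and $g=H^{\theta'}$. Let $S'$ be the seed of all flow trees in the sets $\Fl_S(u,\theta')$ with $0<u<v$ and $\theta'(u)=0$. Put $h=\varphi_*H_{S'}$.

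We have $\Omega_g(u)=0$ if $\theta'(u)\neq0$. So by induction and Claim~\ref{claim:basic}(4), $\Omega_h(u)=\Omega_g(u)$ for all $u<v$. Also $\Omega_h(v)=0$ and $\Om_g(v)=w(t)$. Thus $g=h\exp(w(t)x^v)$ in degrees $\leq v$, and the last factor is central. By parts (1) and (4),
\[w(t-)=\Omega_{g^{-\theta_v}}(v)=w(t)+\sum_{\varphi(m)=v}\Omega_{H_{S'}^{-\theta_m}}(m).\]
Fix $m$ in this sum, and shrink $S'$ to the support of $m$. Note that $|m|\geq2$.

\smallskip
\noindent Case 1: $\theta_m=0$. The summand is $\Omega_{H_{S'}}(m)=0$. These are exactly the multisets excluded in the definition of a flow tree.

\smallskip
\noindent Case 2: $\theta_m\neq0$ and $S'=\{a,b\}$, say with $\langle a,b\rangle>0$. If $u=ra+sb$ with $r,s>0$, then $\theta_u(a)>0>\theta_u(b)$, so $(E(a)E(b))^{\theta_u}=1$. It follows that $H_{S'}=E(a)E(b)$. The right hand side of (\ref{eqn:kron}) is ordered according to the sign of $-\theta_m$. So the summand is $\Kr(m)$.

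\smallskip
\noindent Case 3: $\theta_m\neq0$ and $|S'|\geq3$. Let $\eta$ be as in the definition of a flow tree. For $u\leq m$ we have $|\eta(u)|<|m|^2$, while $\theta_m(u)$ is an integer. By parts (3) and (1), we may replace $-\theta_m$ by $\eta-|m|^2\theta_m$. By induction, the summand is $\#\Fl_{S'}(m,\eta-|m|^2\theta_m)$.
\end{proof}

This proves Theorem~\ref{thm:flow}.\qed

\medskip
Call $v$ {\bf connected} if its support is connected in the graph that joins $a$ and $b$ when $\langle a,b\rangle\neq0$.

\begin{corollary}\label{cor:connected}
$\log H_S$ is supported on connected vectors, and the class of every flow tree is connected.
\end{corollary}

\begin{proof}
Restrict to the support of a disconnected $v$, so that $S=S_1\sqcup S_2$ with $S_1$ and $S_2$ nonempty and orthogonal. Then $G_{S_1}\times G_{S_2}$ is a subgroup of $G_S$ that is closed under all factorizations. Its elements have no logarithmic coefficient, and no incoming multiplicity, at a vector whose support meets both parts. Hence $H_S=H_{S_1}H_{S_2}$. Now apply Theorem~\ref{thm:flow}.
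\end{proof}

\section{Proof of Theorem~\ref{thm:trace}}

\begin{proposition}\label{prop:additive}
Let $S$ be periodic. Then $\mathfrak p_S$ is a subalgebra, the trace vanishes on its brackets, and
\[\Tr(gh)=\Tr g+\Tr h\qquad(g,h\in\exp\mathfrak p_S).\]
Moreover $H_S\in\exp\mathfrak p_S$.
\end{proposition}

\begin{proof}
We have
\[\Big[\sum_kx^{\sigma^ku},\ \sum_lx^{\sigma^lv}\Big]=\sum_l\langle u,\sigma^lv\rangle\sum_kx^{\sigma^k(u+\sigma^lv)}.\]
On the right, the sum over $l$ is finite, and the trace is zero by (\ref{eqn:balanced}). Additivity follows from the Baker--Campbell--Hausdorff formula.

The element $H_S$ is $\sigma$-invariant by uniqueness. For each $m$, only finitely many normalized connected $v$ have $\overline v=m$. So the last assertion follows from Corollary~\ref{cor:connected}.
\end{proof}

We next write $H_{S_Q}$ as an explicit product, using the following standard fact. Let $S$ be a finite seed with $p=1$ on $S$. The {\bf mutation} of a basis of $\Z^S$ at its member $c$ replaces $c$ by $-c$, and each other member $c'$ by
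\[c'+\max(0,\langle c',c\rangle)\,c.\]
Suppose that, starting from the basis $S$, we mutate successively at vectors $c_1,\ldots,c_N\in\N^S$ and arrive at a basis contained in $-\N^S$. Then
\begin{equation}\label{eqn:green}
H_S=\exp L_1(x^{c_1})\cdots\exp L_1(x^{c_N}).
\end{equation}
Indeed, $H_S$ is the path-ordered product between the positive and negative chambers of the cluster scattering diagram. The right hand side evaluates it along a maximal green sequence; see \cite[\S\S1.2--1.3]{GHKK} and \cite{Mul}. For $S=\{a,b\}$ with $\langle a,b\rangle=1$, the two such sequences give the pentagon identity $E(a)E(b)=E(b)E(a+b)E(a)$.

A {\bf strand} is a vector
\[(i,k)+(i,k+1)+\cdots+(i,k+\ell-1)\in\N^{S_Q},\qquad \ell\geq1.\]
Order the strands lexicographically by $(k,\ell,i)$. This order is $\sigma$-invariant. The mutation sequence in the next proof is known \cite{Kel,GK}; we check it in our conventions.

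\begin{proposition}\label{prop:strands}
$H_{S_Q}$ is the ordered product of $\exp L_1(x^v)$ over all strands $v$.
\end{proposition}

\begin{proof}
It suffices to work with the levels $1,\ldots,K$ for arbitrary $K$. Define bilinear forms by
\[\chi(e_i,e_j)=\begin{cases}1&i=j\\0&i<j\\-n_{ij}&i>j\end{cases}
\qquad\text{and}\qquad
\psi(u,w)=\sum_k(u_kw_k-u_kw_{k+1}).\]
These are the Euler forms of an orientation of $Q$ and of the path $1\to2\to\cdots\to K$. The form of $S_Q$ is
\begin{equation}\label{eqn:tensor}
\langle e_i\otimes u,\,e_j\otimes w\rangle=\chi(e_i,e_j)\psi(u,w)-\chi(e_j,e_i)\psi(w,u).
\end{equation}

Let $\mathcal B$ be a basis of $\Z^K$ on which $\psi$ is the Euler form of some orientation of a path, and let $\beta\in\mathcal B$ be a source. Thus for $\gamma\neq\beta$ in $\mathcal B$ we have $\psi(\gamma,\beta)=0$, while $\psi(\beta,\gamma)$ is $-1$ or $0$ according as $\gamma$ is a neighbor of $\beta$ or not. Reflection at $\beta$ replaces $\beta$ by $-\beta$ and each neighbor $\gamma$ by $\gamma+\beta$. On the new basis $\mathcal B'$, the form $\psi$ is the Euler form of the path with the arrows at $\beta$ reversed.

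We claim that mutating $\{e_j\otimes\gamma:\gamma\in\mathcal B\}$ at $e_1\otimes\beta,\ldots,e_n\otimes\beta$ in turn gives $\{e_j\otimes\gamma:\gamma\in\mathcal B'\}$. Assume inductively that, before the mutation at $c=e_i\otimes\beta$, exactly the vectors with $j<i$ have been converted. Vectors coming from non-neighbors pair to zero with $c$. For the others, with $\gamma$ a neighbor, (\ref{eqn:tensor}) gives:
\[\begin{array}{c|cccc}
c'&e_j\otimes\gamma&e_j\otimes(\gamma+\beta)&e_j\otimes\beta&-e_j\otimes\beta\\
&(j\geq i)&(j<i)&(j>i)&(j<i)\\\hline
\langle c',c\rangle&\chi(e_i,e_j)&\chi(e_j,e_i)&\chi(e_j,e_i)&\chi(e_i,e_j)
\end{array}\]
The only positive entries are those with $c'=e_i\otimes\gamma$, and they equal $1$. This proves the claim.

Now reflect at the positions $1,\ldots,K$, then at $1,\ldots,K-1$, and so on. Each position is a source when its turn comes. This is a reduced word for the longest element of type $A_K$, so the final basis is negative. The reflected roots are, in order, the intervals
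\[[1,1],[1,2],\ldots,[1,K],[2,2],\ldots,[2,K],\ldots,[K,K].\]
The proposition follows from (\ref{eqn:green}).
\end{proof}

Index the orbits of strands by $a=(i,\ell)$, and let $v_a$ be the strand of this type that starts at level $0$. For $b=(j,\ell')$, put
\[C_{ab}=\big(\chi(e_i,e_j)+\chi(e_j,e_i)\big)\min(\ell,\ell'),\qquad
M_{ab}=\sum_k\langle v_a,\sigma^kv_b\rangle,\]
where the sum is over those $k$ for which $\sigma^kv_b$ comes after $v_a$.

\begin{claim}\label{claim:matrix}
$M_{ab}=\delta_{ab}-C_{ab}$.
\end{claim}

\begin{proof}
The sum is over $k\geq k_0$, where $k_0=0$ if $(\ell',j)$ is lexicographically larger than $(\ell,i)$, and $k_0=1$ otherwise. Let $f(k)$ be the size of the intersection of the integer intervals $I=[0,\ell-1]$ and $J=[k,k+\ell'-1]$. Then
\[\psi(I,J)=f(k)-f(k-1)\quad\text{and}\quad\psi(J,I)=f(k)-f(k+1).\]
So the sum telescopes:
\[M_{ab}=-\chi(e_i,e_j)f(k_0-1)-\chi(e_j,e_i)f(k_0).\]
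If $\ell\neq\ell'$, both values of $f$ are $\min(\ell,\ell')$. If $\ell=\ell'$ and $i<j$, then $\chi(e_i,e_j)=0$ and $f(k_0)=\ell$. If $\ell=\ell'$ and $i>j$, then $\chi(e_j,e_i)=0$ and $f(k_0-1)=\ell$. Finally $M_{aa}=-\ell-(\ell-1)$.
\end{proof}

Introduce central variables $z_a$. The system
\begin{equation}\label{eqn:system}
Y_a=z_ax_i^\ell\prod_b(1+Y_b)^{\delta_{ab}-C_{ab}}\qquad(a=(i,\ell))
\end{equation}
has a unique solution in power series without constant term. We express both sides of Theorem~\ref{thm:trace} through this solution.

Let $H(z)$ be the ordered product of the factors $\exp L_1(z_ax^{\sigma^kv_a})$. Its logarithm is $\sigma$-invariant and is a sum of iterated brackets of these factors' logarithms. So it is supported on connected vectors, and $\Tr H(z)$ is defined.

\begin{claim}\label{claim:derivative}
$z_a\dfrac{\partial}{\partial z_a}\Tr H(z)=\log(1+Y_a)$.
\end{claim}

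\begin{proof}
The bracket is a Poisson bracket for the commutative product $x^ux^v=x^{u+v}$. So $\Ad$ acts by ring automorphisms, and
\[\Ad\big(\exp L_1(zx^u)\big)^{-1}x^v=x^v(1+zx^u)^{\langle v,u\rangle}.\]
Let $P_a$ be the product of the factors of $H(z)$ that come after $v_a$, and let $y_a=\Ad(P_a)^{-1}(z_ax^{v_a})$. In each degree this is a finite sum. Applying the factors one at a time gives
\[y_a=z_ax^{v_a}\prod(1+\sigma^ky_b)^{\langle v_a,\sigma^kv_b\rangle},\]
where the product is over the strands $\sigma^kv_b$ after $v_a$. By Claim~\ref{claim:matrix}, forgetting levels turns this into (\ref{eqn:system}). So it sends $y_a$ to $Y_a$.

By the product rule,
\[H(z)^{-1}z_a\frac{\partial H(z)}{\partial z_a}=\sum_k\sigma^k\log(1+y_a).\]
The left hand side differs from $z_a\frac{\partial}{\partial z_a}\log H(z)$ by a sum of brackets. Take traces and use Proposition~\ref{prop:additive}.
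\end{proof}

On the other side, let
\[Z(z)=\sum_{m=(m_a)}q^{-\frac12\sum_{a,b}C_{ab}m_am_b}\prod_{a=(i,\ell)}\frac{(z_ax_i^\ell)^{m_a}}{(1-q^{-1})\cdots(1-q^{-m_a})}.\]
Read $m_{(i,\ell)}$ as the number of parts equal to $\ell$ in the $i$th component of a multipartition. Then Hua's formula \cite{Hua} states that
\begin{equation}\label{eqn:hua}
\log Z(1)=\sum_{d\neq0}\sum_{k\geq1}\frac{A_d(q^k)\,x^{kd}}{k(q^k-1)}.
\end{equation}

\begin{claim}\label{claim:limit}
$\lim_{q\to1}(q-1)\log Z(z)=\Tr H(z)$, coefficient by coefficient.
\end{claim}

\begin{proof}
Let $R_a=Z(z)|_{z_a\mapsto qz_a}/Z(z)$. Shifting the summation index $m_a$ by one gives
\[R_a-1=q^{1-C_{aa}/2}\,z_ax_i^\ell\ \frac{Z\big((q^{\delta_{ab}-C_{ab}}z_b)_b\big)}{Z(z)}.\]
The quotient on the right is a product of $q$-shifts of the series $R_b^{\pm1}$, in which $R_b$ has total exponent $\delta_{ab}-C_{ab}$. By induction on the degree, the coefficients of every $R_a$ are Laurent polynomials in $q$. At $q=1$ the series $R_a-1$ solve (\ref{eqn:system}), so $R_a=1+Y_a$ there.

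The coefficient of $z^m$ in $\log R_a$ is $q^{m_a}-1$ times its coefficient in $\log Z$. Hence the limit exists, and applying $z_a\frac{\partial}{\partial z_a}$ to it gives $\log(1+Y_a)$. Both sides vanish at $z=0$, so we conclude by Claim~\ref{claim:derivative}.
\end{proof}

Set every $z_a=1$ in Claim~\ref{claim:limit}. Theorem~\ref{thm:trace} then follows from Proposition~\ref{prop:strands} and (\ref{eqn:hua}).\qed

\section{Proof of Theorem~\ref{thm:main}}

For a periodic seed $S$, define rational numbers $\kappa_S(m)$ by
\[\Tr H_S=\sum_{0\neq m\in\N^{\overline S}}\kappa_S(m)L_1(x^m).\]
The number $\kappa_S(m)$ depends only on the orbits in the support of $m$. From $1/(1-z)=\prod_{j\geq0}(1+z^{2^j})$ we obtain
\begin{equation}\label{eqn:binary}
L_0(z)=\sum_{j\geq0}2^{-j}L_1(z^{2^j}).
\end{equation}
So Theorem~\ref{thm:trace} says that $\kappa_{S_Q}(d)=B_d$, and (\ref{eqn:main}) is a special case of:

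\begin{proposition}\label{prop:towers}
There are finitely many towers on $(S,m)$, and their weights add up to $\kappa_S(m)$.
\end{proposition}

\begin{proof}
{\sf Finiteness}: Each move offers finitely many choices, by Corollary~\ref{cor:connected}. In (T1), no shift of $a$ lies in the kernel of $\theta$. So some chosen class has $|v|\geq2$, and $|m'|<|m|$. The move (T2) preserves $|m|$. If $s>0$, it is followed by (T1). If $s=0$, it at least halves the largest $j$ with $\langle a,\sigma^ja\rangle\neq0$, or makes the form zero. So there are finitely many towers, and it suffices to show that $\kappa$ obeys the recursion given by the moves.

\smallskip
\noindent{\sf The move (T1)}: Since $\theta$ is $\sigma$-invariant, the factorization
\[H_S=H_+\,H_S^\theta\,H_-\]
takes place inside $\exp\mathfrak p_S$. The trace is additive, and $\Tr H_\pm$ involve no monomial with $\theta=0$. Therefore $\kappa_S(m)$ is the coefficient of $L_1(x^m)$ in $\Tr H_S^\theta$.

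Let $S'$ be the periodic seed generated by all flow trees in the sets $\Fl_S(v,\theta)$ with $v$ normalized, $\theta(v)=0$ and $\overline v\leq m$. By Theorem~\ref{thm:flow}, $\sigma$-invariance and Claim~\ref{claim:basic}(4), the elements $H_S^\theta$ and $\varphi_*H_{S'}$ have the same incoming multiplicities at every $v$ with $\overline v\leq m$. So they agree in those degrees.

The map $\varphi$ commutes with $\sigma$. It thus induces a map $\overline\varphi:\Z^{\overline{S'}}\to\Z^{\overline S}$, and $\Tr\varphi_*=\overline\varphi_*\Tr$. Hence
\[\kappa_S(m)=\sum_{\overline\varphi(m')=m}\kappa_{S'}(m').\]

\smallskip
\noindent{\sf The move (T2)}: Let $S^{(2)}$ be the seed $S$ with shift $\sigma^2$. The element $H_S$ does not change. Each $\sigma$-orbit of nonzero vectors splits into two $\sigma^2$-orbits. If one of these has image $(r,s)$ in $\N^2$, the other has image $(s,r)$. So the new trace is symmetric in its two variables, and becomes twice the old trace when they are set equal. Thus
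\[\kappa_S(ka)=\sum_{\substack{r+s=k\\r>s}}\kappa_{S^{(2)}}(r,s)+\tfrac12\,\kappa_{S^{(2)}}(k/2,k/2),\]
where the last term is absent for odd $k$.

\smallskip
\noindent{\sf The move (T3)}: Always $\kappa_S(a)=1$. If $S$ is a single orbit with zero form, then $H_S=\prod_jE(\sigma^ja)$ and $\Tr H_S=L_{p(a)}(x)$. By (\ref{eqn:binary}), for $k\geq2$ the number $\kappa_S(ka)$ is $1/k$ if $p(a)=0$ and $k$ is a power of $2$. Otherwise it is $0$.
\end{proof}

For the second assertion of Theorem~\ref{thm:main}, observe that in both (T1) and (T2), the old vector is the image of the new one under an integral linear map. So if the old vector has an odd entry, the new one does too. Consequently, if $d$ has an odd entry, then $k$ is odd in every move (T2) or (T3). A tie $r=s$ cannot occur, and (T3) occurs only with $k=1$. Hence all weights are $1$. Since $B_d=A_d(1)$ in this case, the theorem is proved.\qed

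\begin{proof}[Proof of Corollary~\ref{cor:sharpP}]
Encode a multiset by listing its distinct members in order, with their multiplicities. This gives each tower a unique encoding. We show that the encoding has polynomial length and can be checked in polynomial time. Let $N=|d|$.

Every element of every seed in a tower has an image in $\N^{S_Q}$ of size at most $N$, from which all pairings and parities are computed. By Corollary~\ref{cor:connected} and induction, this image is connected, so it occupies at most $N$ consecutive levels. After $j$ moves (T2), the shift is the $2^j$th power of the original one. A further move (T2) therefore requires $2^j\leq N$. There are also fewer than $N$ moves (T1). So the number of moves, the levels and the pairings are all polynomially bounded.

A flow tree $(t,m,c)$ of class $v$ contains at most $|v|-1$ labels. This follows by induction from
\[\sum_u(|u|-1)+(|m|-1)\leq|v|-1,\]
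where $u$ runs over the classes of the distinct members of $m$. The depth of nesting is at most $2|v|$, and every triple contains a label. So there are at most $2|v|^2$ triples. Since $t=-\theta(u)/\langle u,v\rangle$ for some $u$, each level of nesting adds only logarithmically many bits to the values of $\theta$.

Finally, the Kronecker numbers that occur belong to two-vertex quivers with polynomially bounded dimension vector and number of arrows. They are computed in polynomial time by the Harder--Narasimhan recursion \cite{Rei}, tabulated over the polynomially many pairs of a dimension vector and a slope, followed by a plethystic logarithm. All other conditions in the definitions are direct arithmetic checks.
\end{proof}

\end{document}
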